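\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Pc}{\mathrm P}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}

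\title[Deformations of linear sections]{Deformations of linear sections of rational homogeneous varieties of Picard number 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a rational homogeneous variety of Picard number $1$ and dimension at least $4$, different from $\OG(n-1,2n+1)$ and $F_4/P_3$. We prove that the smooth hyperplane sections of $S$ form a complete deformation class: if one fiber of a smooth projective family over a connected base is such a section, then so are all the others. The same holds for linear sections of codimension at most $k/2+1$ of the Grassmannian $\Gr(k,N)$, $2k\le N$. As an application, we determine which locally rigid Fano complete intersections in rational homogeneous varieties are rigid, answering a question of Bai, Fu and Manivel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

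\section{Introduction}

The ground field is $\mathbb C$. We say that a class of projective manifolds is \emph{closed under deformation} if every smooth projective family over a connected base which has one fiber in the class has all its fibers in the class. A manifold is \emph{rigid} if its isomorphism class is closed under deformation. Small deformations can usually be controlled by cohomology, and the difficulty lies in identifying the limits. Our starting point consists of the following two results.

\begin{thm}\label{t.known}\leavevmode
\begin{enumerate}
\item {\rm(\cite{Hw97,HM98,HM02,HM05}, see also \cite{PP})} Apart from $B_3/P_2$, all rational homogeneous varieties of Picard number $1$ are rigid.
\item {\rm(\cite{CFL})} The smooth hyperplane sections of $\Lag(3,6)$, $\Gr(3,6)$, $\bS_6$ and $E_7/P_7$ are rigid.
\end{enumerate}
\end{thm}

Here $\bS_n$ is the spinor variety of type $D_n$. The method of Hwang and Mok is to show that the variety of minimal rational tangents (VMRT) does not jump in the limit, and then to recover the limit from its VMRT. The varieties in (ii) are the symmetric manifolds associated to composition algebras. Building on \cite{KP}, Chen, Fu and Li treat them by means of their open orbit, a torus action and an involution.

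It is natural to ask what happens for other linear sections of rational homogeneous varieties. Besides Theorem~\ref{t.known}, the answer is known for del Pezzo and Mukai manifolds, by classification \cite{Fuj,Muk}, and for certain horospherical varieties such as the hyperplane section of $\Gr(2,2m+1)$ \cite{Par}. These cases are very special. A typical hyperplane section has many moduli and no vector fields, and its VMRT has moduli as well. The purpose of this paper is to treat linear sections without using any symmetry of the section. A \emph{linear section of codimension $c$} always means a smooth transverse intersection with a linear subspace of codimension $c$, and varieties $G/P$ of Picard number $1$ are taken in their minimal embedding.

\begin{thm}\label{t.main}
The linear sections of codimension $c$ of $S$ are closed under deformation in each of the following cases:
\begin{enumerate}
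\item $c=1$, and $S$ is any rational homogeneous variety of Picard number $1$ and dimension at least $4$ other than $F_4/P_3$ and the orthogonal Grassmannians $\OG(n-1,2n+1)$;
\item $S=\Gr(k,N)$ with $4\le 2k\le N$ and $N\geq 5$, and $1\le c\le k/2+1$;
\item $S=\bS_n$ with $n\ge5$, $E_6/P_1$ or $E_7/P_7$, and $1\le c\le3$.
\end{enumerate}
\end{thm}

We do not decide the two cases left out in (i), and we do not claim that the bounds on $c$ are optimal.

Bai, Fu and Manivel \cite[Theorem~1.1]{BFM} classified the locally rigid complete intersections of ample divisors $D_i$ in $G/P$, for $G$ simple and $-K_{G/P}-\sum D_i$ ample. In dimension at least $3$ these are projective spaces, quadrics, and the general linear sections in the following table.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$c$ & $S$\\ \hline
$1$ & $\Gr(2,N)$, $\Gr(3,6)$, $\Gr(3,7)$, $\Gr(3,8)$, $\bS_5$, $\bS_6$, $\bS_7$, $\Lag(3,6)$, $E_6/P_1$, $E_7/P_7$\\
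$2$ & $\Gr(2,2m+1)$, $\Gr(2,6)$, $\bS_5$, $E_6/P_1$\\
$3$ & $\Gr(2,5)$, $\bS_5$\\ \hline
\end{tabular}
\end{center}
They asked which of these varieties are rigid. Theorem~\ref{t.main} gives the complete answer, which includes Theorem~\ref{t.known}(ii).

\begin{cor}\label{c.BFM}
All varieties of dimension at least $3$ in the list of Bai, Fu and Manivel are rigid, except for the sections of codimension $2$ and $3$ of $\bS_5$. The deformations of these two are exactly the linear sections of $\bS_5$ of the same codimension.
\end{cor}

The proof has two steps. Let $X_0$ be a smooth limit of linear sections of codimension $c+1$. We first show that $X_0$ is a hyperplane section of a limit $Y_0$ of linear sections of codimension $c$ which is \emph{not a cone} (Theorem~\ref{t.extension}). This step has nothing to do with homogeneity. It uses the classical relation between extensions of a variety and deformations of negative weight of its cone (\textit{cf.} \cite{Pin,Wah}). The variety $Y_0$ may have isolated singularities, but the lines through a general point miss them. Hence the VMRT specializes smoothly, as in the work of Hwang and Mok, and we can identify its limit.

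In the second step, we use semistable reduction to choose a rational map $\psi\colon Y_0\dashrightarrow S$. If $\psi$ degenerated the VMRT, it would send the lines through a general point $x$ into a proper homogeneous subvariety $F_x\subset S$. By an argument modeled on Mok's parallel transport along minimal rational curves \cite{Mok}, the subvariety $F_x$ does not depend on $x$, which contradicts semistability. We deduce that $\psi$ is an embedding, without appealing to a recognition theorem. The outcome is an induction, Theorem~\ref{t.induction}, which passes from sections of codimension $c$ of the VMRT of $S$ to sections of codimension $c+1$ of $S$.

\section{Linear sections and their varieties of minimal rational tangents}

\subsection{Lines and faces of a rational homogeneous variety}\label{s.faces}

Let $G$ be a simple group and let $S=G/P\subset\PP(V)$ be associated to a \emph{long} simple root $\alpha$. Let $z\in S$ be the base point, $G_0$ the Levi subgroup of $P$, and $r$ the index of $S$. The following facts can be found in \cite{HM02,LM}. The root vectors $e_{-\beta}$ such that $\alpha$ has coefficient $1$ in $\beta$ span an irreducible $G_0$-module $D\subset T_zS$, which defines a bracket generating distribution on $S$. The VMRT of $S$, that is, the scheme of lines through $z$, is the closed $G_0$-orbit $\cC\subset\PP(D)$. It is a product of irreducible Hermitian symmetric spaces, one for each neighbor $\beta$ of $\alpha$ in the Dynkin diagram, embedded with degree $-\langle\alpha,\beta^\vee\rangle$. The map $G_0\to\Aut^0(\cC)$ is surjective.

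We reserve the word \emph{minuscule} for the varieties $S$ in the following table.
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$S$ & $\Gr(k,N)$ & $\bS_n$ & $E_6/P_1$ & $E_7/P_7$\\ \hline
$\cC$ & $\PP^{k-1}\times\PP^{N-k-1}$ & $\Gr(2,n)$ & $\bS_5$ & $E_6/P_1$\\ \hline
\end{tabular}
\end{center}
For these we have $D=T_zS$, and all weights of $D$ are extremal. The restriction of $T_S$ to a line is the sum of $\cO(2)\oplus\cO(1)^{r-2}$ and a trivial bundle, and its positive part is the affine tangent space of $\cC$.

For a cocharacter $\lambda$ of $G$, let $V_\lambda\subset V$ be the eigenspace of highest weight. We call $S\cap\PP(V_\lambda)$ a \emph{face} of $S$. A face is a smooth component of the fixed locus of $\lambda$. Up to translation it is either a point or the orbit of $z$ under the simple subgroup given by a connected subdiagram $I\ni\alpha$. The lines are the faces with $I=\{\alpha\}$.

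For a cocharacter $\mu$ of $G_0$, let $\pi_\mu\colon D\to D_\mu$ be the projection onto the eigenspace of highest weight, and put $\cC_\mu=\cC\cap\PP(D_\mu)$. Where it is defined, the map $\pi_\mu\colon\cC\dashrightarrow\cC_\mu$ is the limit of $\mu(t^{-1})$ as $t\to0$. It is the projection of the open Bia{\l}ynicki-Birula cell, hence a submersion.

\begin{lem}\label{l.faces}\leavevmode
\begin{enumerate}
\item A non-empty scheme-theoretic intersection of two faces is a face.
\item For every $\mu$ there is a face $F\ni z$ whose variety of lines through $z$ is $\cC_\mu$.
\item Let $F'\subsetneq F$ be a face containing the line through $z$ with direction $v\in\cC_\mu$. Then there is a weight vector $s\in D^*$ of some maximal torus of $G_0$ which factors through $\pi_\mu$, vanishes on $D\cap T_zF'$, and has non-zero differential along $\cC_\mu$ at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
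(i) The space $V_\lambda$ does not change if we conjugate $\lambda$ by its parabolic subgroup. Since two parabolic subgroups share a maximal torus, we may assume that the two cocharacters $\lambda,\lambda'$ commute. If $V_\lambda\cap V_{\lambda'}\ne0$, this intersection is $V_{\lambda+\lambda'}$.

(ii) We may assume that $\mu$ is dominant for $G_0$. After taking a multiple and adding a central cocharacter of $G_0$, we have $\langle\alpha,\mu\rangle=0$. Then $\mu$ is dominant for $G$, and its face $F$ contains $z$. A line through $z$ is fixed pointwise by $\mu$ if and only if its direction lies in $D_\mu$.

(iii) Conjugating by the centralizer of $\mu$ in $G_0$, we put the flag formed by the line, $F'$ and $F$ in standard position. It then corresponds to connected subdiagrams $\{\alpha\}\subset I'\subsetneq I$, and $v=[e_{-\alpha}]$. Let $\beta$ be the sum of the simple roots on a path from $\alpha$ to a node of $I\setminus I'$. As $\beta-\alpha$ is a root of $G_0$ supported on $I$, the vector $e_{-\beta}$ is tangent to $\cC_\mu$ at $v$. Take for $s$ the coordinate dual to $e_{-\beta}$.
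\end{proof}

\subsection{Subvarieties in general position}

Let $C$ be the closed orbit in the projectivization of an irreducible representation of a connected reductive group. A \emph{Schubert hyperplane} is the kernel of a linear form $s$ which is an extremal weight vector of some maximal torus. A \emph{weight covector} at $v\in C$ is a non-zero element of $T_v^*C$ which is a weight vector of some maximal torus fixing $v$. If $s$ is extremal and $s(v)=0$, then $ds(v)$ is zero or a weight covector, because the stabilizers of $v$ and $[s]$ are parabolic.

A morphism $\varphi\colon M\to C$ from a connected manifold is \emph{in general position} if its image lies in no Schubert hyperplane and, for general $m\in M$, no weight covector at $\varphi(m)$ vanishes on $d\varphi(T_mM)$. For example, a morphism to $\PP^{p-1}\times\PP^{q-1}$ which dominates both factors is in general position. Indeed, a weight covector comes from one factor, and a Schubert hyperplane cuts out the union of the pullbacks of two hyperplanes.

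Recall that $C$ is arithmetically Cohen--Macaulay. So a linear section $C\cap\Lambda$ of positive dimension is connected, projectively normal, and spans $\Lambda$.

\begin{lem}\label{l.position}\leavevmode
\begin{enumerate}
\item Let $S$ be minuscule and $c<\dim\cC$. If no linear section of codimension $c$ of $\cC$ lies in a Schubert hyperplane, then all linear sections of codimension $c$ of $S$ are in general position.
\item The linear sections of codimension at most $2$ of $\Gr(2,n)$ and $\bS_n$, $n\ge5$, and of $E_6/P_1$ are in general position.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $Y\subset S$ be such a section and $z\in Y$ a general point. The lines on $Y$ through $z$ are free, so they form a linear section of codimension $c$ of $\cC$, cut out by the conormal space of $Y$. A weight covector at $z$ defines a Schubert hyperplane for $\cC$, so it is not conormal to $Y$. A Schubert hyperplane containing $Y$ would be one of the equations of $Y$, and its differential would be a conormal weight covector.

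(ii) A Schubert hyperplane section of $\PP^1\times\PP^{n-3}$ is singular along a subvariety of codimension $2$ of this product. Hence it contains no linear section of positive dimension. Now apply (i) repeatedly.
\end{proof}

\subsection{Specializations of linear sections}

From now on $(\Delta,0)$ is a smooth pointed algebraic curve with local ring $O$, uniformizer $t$ and function field $K$. We freely shrink $\Delta$ and make finite base changes. For a family $\cX\to\Delta$, we write $X_0$ and $X_K$ for the central and generic fibers. A \emph{line} on a polarized variety is a rational curve of degree $1$. Lines cannot break, so chains of lines specialize to chains of lines.

For $C$ as above and $0\le c<\dim C$, we consider the following property.
\begin{itemize}
\item[$\Pc(c)$:] Let $\cX\to\Delta$ be smooth and projective with a relatively ample line bundle which embeds $X_K$ in $C_K$ as a linear section of codimension $c$. Then, after a base change and a translation by a $K$-point of the group, this embedding extends to an embedding $\cX\subset C\times\Delta$ whose fibers are linear sections.
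\end{itemize}

\begin{lem}\label{l.Bezout}
Let $\cY\to\Delta$ be flat and projective with integral fibers. Let $\Psi\colon\cY\to C\times\Delta$ be a finite morphism which embeds $Y_K$ as a linear section $C_K\cap\Lambda_K$, and let $\Lambda$ be the closure of $\Lambda_K$. If $\Lambda_0$ is transverse to $C$ at a general point of $Z=\Psi(Y_0)$, then $\Psi$ is an isomorphism onto $\cY'=(C\times\Delta)\cap\Lambda$.
\end{lem}

\begin{proof}
The scheme $\cY'$ is smooth at a general point of $Z$, so $\Psi$ is an isomorphism over this point by Zariski's main theorem. Thus $Z$ is a component of $C\cap\Lambda_0$ of degree $\deg C$. By B\'ezout's inequality there is no other component. Then $\cY'$ is a local complete intersection which is regular in codimension $1$. So it is normal, and $\Psi$ is an isomorphism.
\end{proof}

The next lemma is a standard fact on unsplit families (\textit{cf.} \cite[Section~II.4]{Kol}, \cite{ACO}).

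\begin{lem}\label{l.nef}
Let $b$ be a line bundle on a polarized projective variety which is nef on a closed subset $F$. Then $b$ is nef on the set of points joined to $F$ by a chain of at most $m$ lines of $b$-degree $0$, for every $m$.
\end{lem}

\begin{proof}
These sets are closed, so we may take $m=1$. A curve in the set which is neither contained in $F$ nor one of the lines lies in the image of a ruled surface with a section mapping into $F$. On this surface $b$ is numerically a multiple of the fiber, and the multiple is its degree on the section.
\end{proof}

\begin{lem}\label{l.free}
Let $\cM\to\Delta$ be smooth and projective, and let $b$ be a line bundle such that $b$ is nef and $b-K_{M_0}$ is ample on $M_0$. Suppose that on $M_K$ it is the pullback of $\cO(1)$ by a surjection onto $\PP^{q-1}_K$ with connected fibers. Then $|b|$ defines a surjective morphism $\cM\to\PP^{q-1}\times\Delta$ with connected fibers.
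\end{lem}

\begin{proof}
By Kodaira vanishing, $h^0(M_0,jb)=\binom{q-1+j}{j}$ for $j\ge1$, and all these sections extend to $\cM$. By the base point free theorem, $b|_{M_0}$ is the pullback of an ample line bundle under a fibration onto a normal variety. This variety has dimension $q-1$, and the line bundle has degree $1$ and $q$ independent sections. So it is $(\PP^{q-1},\cO(1))$ by \cite[Theorem~1.1]{KO}.
\end{proof}

\subsection{Specializations of the varieties of minimal rational tangents}

In this subsection $\cM\to\Delta$ is a smooth projective family with a relatively ample line bundle $H$. Line bundles on $M_K$ extend uniquely to $\cM$ near $M_0$.

\begin{prop}\label{p.P0}
Let $S$ be associated to a long root, with $\dim S\geq4$ and $S\ne\OG(n-1,2n+1)$. Then $\cC$ satisfies $\Pc(0)$.
\end{prop}

\begin{proof}
It is enough to show that $M_0\simeq\cC$ when $(M_K,H)\simeq(\cC_K,\cO(1))$. Indeed, $\cM$ then becomes trivial after a base change since $H^1(\cC,T_\cC)=0$, and $G_0$ surjects onto $\Aut^0(\cC)$. If $\cC$ has only one factor, we apply \cite{HM98}.

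Suppose that $\cC=\prod C_i$ and $H=\sum H_i$, where $H_i$ generates $\Pic(C_i)$. Take a copy of $C_i$ in $M_K$. It is connected by lines on which $H_i-H$ has degree $0$, so $H_i-H$ is nef on its limit by Lemma~\ref{l.nef}, and hence so is $H_i$. Every point of $M_K$ is joined to this copy by lines of $H_i$-degree $0$. So all $H_i$ are nef on $M_0$, and $M_0$ is Fano. By \cite{Li}, compact Hermitian symmetric spaces are rigid in families of Fano manifolds.

The only remaining case is $S=F_4/P_2$. Here $\cC=\PP^1\times\PP^2$ and $H=a+2b$, where $a,b$ are the two hyperplane classes, so that $K_{M_0}+2H=b$. We use the classification of extremal rays of threefolds \cite{Mori}. If $b$ were not nef, $M_0$ would be a $\PP^2$-bundle on whose fibers $H$ has degree $1$. The class of a fiber has square zero, so it is a multiple of $a$, and this contradicts $H^2\cdot a=4$. By Lemma~\ref{l.free} we get a contraction $M_0\to\PP^2$ of length $2$. Thus $M_0$ is the projectivization of a bundle $E$ of rank $2$, the direct image of $a$. We have $c_1(E)=c_2(E)=0$ and $H^0(E)\ne0$, and $E(2)$ is ample. If $E$ is not trivial, a section of $E$ vanishes on a curve, so some $E(-j)$ with $j\ge1$ has a section with $j^2$ isolated zeros. On a line through one of them $E$ has a quotient of degree at most $-2$, a contradiction.
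\end{proof}

\begin{prop}\label{p.Segre}
The Segre variety $\PP^{p-1}\times\PP^{q-1}$ satisfies $\Pc(c)$ for $2\le 2c\le\min(p,q)$.
\end{prop}

\begin{proof}
Write $H=a+b$, where $a$ and $b$ come from $\PP^{p-1}$ and $\PP^{q-1}$. Both projections of $M_K$ are surjective with linear fibers. We first show that $b$ is nef on $M_0$.

Consider the equivalence relation on $M_0$ generated by the lines of $b$-degree $0$. By \cite[Theorem~IV.4.16]{Kol}, there is a proper morphism $\rho$ from a dense open subset of $M_0$ whose fibers are equivalence classes. Let $F$ be one of these fibers. By Lemma~\ref{l.nef}, $b$ is numerically trivial on $F$. Let $F_1$ be the union of $F$ and the lines of $a$-degree $0$ which meet $F$.

We claim that $b$ is nef on $F_1$. It suffices to check this on a ruled surface $\Sigma\to M_0$ whose fibers $f$ are such lines and which has a section $s$ mapping into $F$. Since $b\cdot f=1$ and $b\cdot s=0$, we have $b\equiv s-(s^2)f$. The map $\rho$ is defined near $s$, and it contracts $s$ but not $\Sigma$. Hence some non-zero regular function near $s$ vanishes on $s$. This gives $s^2\le0$ and proves the claim. By Lemma~\ref{l.nef}, $b$ is also nef on the set $F_2$ of points joined to $F_1$ by at most one line of $b$-degree $0$.

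Choose a section of $\cM$ through a point of $F$, and let $(u_0,v_0)\in M_K$ be its generic point. For $v\in\PP^{q-1}$, let $A_v\subset\PP^{p-1}$ be the fiber of $M_K$ over $v$, a linear space cut out by $c$ equations. The limit of $A_{v_0}\times\{v_0\}$ lies in $F$. If $u'\in A_v\cap A_{v_0}$, then any point $(u,v)\in M_K$ is joined by lines to $(u',v)$ and then to $(u',v_0)$, so its limit lies in $F_2$. If $2c<p$, then $A_v\cap A_{v_0}$ is never empty, and $F_2=M_0$. If $2c=p$, it is non-empty whenever a determinant of degree $c$ in $v$ vanishes. In this case $F_2$ contains a member of $|cb|$, and hence every curve of negative $b$-degree. In both cases $b$ is nef.

By symmetry $a$ is nef too, so $-K_{M_0}=(p-c)a+(q-c)b$ is ample. By Lemma~\ref{l.free}, a translate of the given embedding extends to a finite morphism $\varphi\colon\cM\to\PP^{p-1}\times\PP^{q-1}\times\Delta$, and $M_0$ dominates both factors.

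It remains to check the transversality in Lemma~\ref{l.Bezout}. For general $m\in M_0$, let $E_m$ be the space of equations of $\Lambda_0$ whose differential along the Segre variety vanishes at $\varphi(m)$. We claim that $E_m$ is independent of $m$. This is clear if $c=1$. If $c\ge2$, a general fiber of either projection of $M_0$ has positive dimension and degree $1$, so $\varphi$ embeds it as a linear space. Along this fiber $\varphi|_{M_0}$ is an immersion with normal bundle $\cO(1)^c$. The differentials of the equations are therefore sections of a trivial bundle, and $E_m$ is constant along the fiber. By the Lefschetz theorem $\Pic(M_0)=\ZZ a\oplus\ZZ b$, so no divisor misses the general fibers of both projections. The claim follows. Finally, the singular locus of a divisor of bidegree $(1,1)$ dominates neither factor, so $E_m=0$.
\end{proof}

The symplectic Grassmannians $\Gr_\omega(k,2n)$, $2\le k<n$, belong to short roots, and we will treat them as subvarieties of $\Gr(k,2n)$. The VMRT at an isotropic subspace $U\subset\mathbb C^{2n}$ is
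\begin{equation}\label{e.IG}
M_\pi=\{([u],[v])\mid u\wedge\pi(v)=0\}\subset\PP(U^*)\times\PP(\mathbb C^{2n}/U),
\end{equation}
where $\pi\colon\mathbb C^{2n}/U\to U^*$ is the surjection induced by $\omega$.

\begin{prop}\label{p.IGvmrt}
Suppose that $H$ embeds $M_K$ in the Segre variety as in \eqref{e.IG}. Then a translate of this embedding extends to an isomorphism from $\cM$ onto $M_\pi$, for a map $\pi$ which is surjective over $O$.
\end{prop}

\begin{proof}
Put $m=2n-2k$ and $H=a+b$ as before. The first projection of $M_K$ is a $\PP^m$-bundle. The second is a blowup with exceptional divisor $E\simeq\PP^{k-1}\times\PP^{m-1}$ of class $b-a$. We apply Lemma~\ref{l.nef} as in Proposition~\ref{p.P0}. The class $a$ is nef on the limit of a fiber $\PP^{k-1}\subset E$. Every point is joined to this fiber by a line of $a$-degree $0$, so $a$ is nef on $M_0$. Similarly, $b$ is nef on the limit of a fiber $\PP^m$, hence on the limit of $E$. On all other curves we have $b-a\ge0$. So $b$ is nef and $-K_{M_0}=(k-1)a+(m+1)b$ is ample.

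Lemma~\ref{l.free} now gives a finite morphism to the Segre variety over $\Delta$. Multiplication by the equation of the closure of $E$ is a map $H^0(\cM,a)\to H^0(\cM,b)$ which is injective modulo $t$. Let $\pi$ be its dual. Then $\cM\to M_\pi$ is finite and birational onto a smooth variety, hence an isomorphism.
\end{proof}

\section{Proof of Theorem~\ref{t.main} via extension of the family}

\subsection{An extension which is not a cone}

\begin{thm}\label{t.extension}
Let $\cX\to\Delta$ be a smooth family of Fano manifolds of dimension at least $2$ with a relatively ample line bundle $L$. Suppose that $(X_K,L)$ is a hyperplane section of a smooth projective variety $Y_K$ of degree greater than $1$, and that both are projectively normal. Then, after a base change, $Y_K$ extends to a flat projective family $\cY\to\Delta$ with a relatively ample line bundle $L$ such that
\begin{enumerate}
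\item $\cX$ is a member of $|L|$;
\item $Y_0$ is a normal variety with finitely many singular points;
\item no line through a general point of $Y_0$ meets $\Sing Y_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R=\bigoplus_m H^0(\cX,L^m)\otimes O$. By Kodaira vanishing, $R_0=R/tR$ is the section ring of $(X_0,L)$ and is Cohen--Macaulay. Choose a graded presentation $R=O[x_1,\dots,x_s]/(f_1,\dots,f_e)$ and a graded $O$-submodule $Q\subset O[x]$ mapping isomorphically onto $R$.

Let $\tilde R_K$ be the coordinate ring of $Y_K$ and $y$ the equation of $X_K$, so that $\tilde R_K/(y)=R\otimes K$. Choose homogeneous lifts $\tilde x_i\in\tilde R_K$ of the $x_i$. There are unique $g_{l,j}\in Q\otimes K$ with
\begin{equation}\label{e.relations}
f_l(\tilde x)=\sum_{j\ge1}y^jg_{l,j}(\tilde x).
\end{equation}
We regard $g_j=(g_{l,j})_l$ as an element of $E_j\otimes K$, where $E_j$ is the sum of the graded pieces of $R$ of degrees $\deg f_l-j$. Only finitely many $E_j$ are non-zero. Replacing each $\tilde x_i$ by $\tilde x_i+y^ju_i(\tilde x)$ does not change $g_1,\dots,g_{j-1}$, and it adds to $g_j$ the element
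$$\partial_j(u)=\Big(\sum_i\frac{\partial f_l}{\partial x_i}\,u_i\Big)_l .$$

The map $\partial_j$ is defined over $O$. Its kernel modulo $t$ consists of the derivations of degree $-j$ of $R_0$. There are none, since $H^0(X_0,L^{-j})=0$ and, by Wahl's theorem \cite{Wah}, $H^0(X_0,T_{X_0}\otimes L^{-j})=0$. So the image of $\partial_j$ has a complement $E_j'$ in the $O$-module $E_j$. Changing the lifts successively for $j=1,2,\dots$, we arrange that $g_j\in E_j'\otimes K$ for all $j$. The $g_j$ are not all zero, because $Y_K$ is not a cone. Replacing $y$ by $t^{-a}y$ multiplies $g_j$ by $t^{aj}$. After a base change we may therefore assume that
\begin{equation}\label{e.normal}
g_j\in E'_j\ \text{ for all }j,\qquad g_j\not\equiv0 \bmod t\ \text{ for some }j.
\end{equation}

Put $\tilde R=O[\tilde x,y]\subset\tilde R_K$. By \eqref{e.relations} and induction on the degree, $\tilde R=\bigoplus_jy^jQ(\tilde x)$. Hence $\tilde R$ is free over $O$, we have $\tilde R/(y)=R$, and $y$ is a non-zero divisor in $\tilde R_0=\tilde R/t\tilde R$. Set $\cY=\Proj\tilde R$ and $L=\cO(1)$. The sheaf $L$ is invertible where $y\ne0$. It is also invertible along $\cX$, since at each point of $\cX$ there are non-vanishing elements of all large degrees. This gives (i). The scheme $Y_0$ is smooth along the ample Cartier divisor $X_0$, so its singular locus is finite. As $\tilde R_0$ is Cohen--Macaulay, $Y_0$ is a normal variety with section ring $\tilde R_0$. This gives (ii).

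Suppose that (iii) fails. Then $Y_0$ is covered by the lines through some point $o\notin X_0$. We obtain a $\PP^1$-bundle $\cU\to T$ over a normal projective variety and a generically finite surjection $\nu\colon\cU\to Y_0$ which sends the fibers to lines and a section to $o$. The divisor $\nu^*X_0$ is a second section, disjoint from the first. So the section ring of $\nu^*L$ is a polynomial ring $A[y]$ over a section ring $A$ of $T$. Using the trace map $\nu_*\cO_\cU\to\cO_{Y_0}$, we define
$$\delta=\frac1{\deg\nu}\operatorname{tr}\circ\frac{\partial}{\partial y}\circ\nu^* .$$
This is a derivation of degree $-1$ of $\tilde R_0$ with $\delta(y)=1$. Hence $\tilde R_0=(\ker\delta)[y]$, and the $x_i$ have lifts $x_i'\in\ker\delta$ with $f_l(x')=0$ for all $l$.

By \eqref{e.normal} we have $\tilde x\ne x'$ in $\tilde R_0$. Write $\tilde x=x'+y^ju$ with $u\not\equiv0\bmod y$. Expanding $f_l(\tilde x)$, we find $g_j\equiv\partial_j(u)\bmod t$. This is a non-zero element in the image of $\partial_j$ modulo $t$, which contradicts $g_j\in E'_j$.
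\end{proof}

\subsection{A semistable map to the homogeneous variety}\label{s.map}

Let $S$ be as in Section~\ref{s.faces}. In this subsection and the next, $(\cY,L)$ is a flat polarized family of relative dimension at least $4$ which satisfies (ii) and (iii) of Theorem~\ref{t.extension}. We assume that $Y_K$ is a Fano manifold with Picard group $\ZZ L$, that $L$ embeds it in $S_K$, that it lies in no Schubert hyperplane, and that its VMRT is non-empty and connected. These conditions are meant over the algebraic closure of $K$.

Let $x\in Y_0$ be a general point. After a base change there is a section $\sigma$ through $x$. All lines through $x$ lie in the smooth locus and are free \cite[Theorem~II.3.11]{Kol}. Hence the pointed lines through $\sigma$ form a smooth projective family $\cM\to\Delta$ with connected fibers, and $M_K$ is the VMRT of $Y_K$ at $\sigma$.

The cotangent line at the marked point is a line bundle $H$ on $\cM$ which extends the polarization of $M_K$. It is relatively ample. Indeed, take a member of $|mL|$ which misses $x$. Its preimage in the universal line is finite and surjective over $M_0$, it is finite over $Y_0$ by bend-and-break, and the pullbacks of $H$ and $L$ agree on it.

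Since $M_0$ is irreducible, $Y_0$ has a unique covering family of lines. A \emph{general line} is a general member of this family. It avoids any given subset of codimension $2$ \cite[Proposition~II.3.7]{Kol}.

\begin{lem}\label{l.Cl}
We have $\Cl(Y_0)=\ZZ L$. In particular, every divisor meets a general line, and a rational map on $Y_0$ which is constant on general lines is constant.
\end{lem}

\begin{proof}
For large $m$, a general member $\mathcal W$ of $|mL|$ is smooth over $\Delta$. By the Lefschetz theorem on the nearby fibers, $H^1(W_0,\ZZ)=0$ and $H^2(W_0,\ZZ)=\ZZ L$, so $\Pic(W_0)=\ZZ L$. Since $Y_0$ is normal of dimension at least $4$, the restriction $\Cl(Y_0)\to\Pic(W_0)$ is an isomorphism \cite{RS}. For a map as in the statement, the pullback of a general hyperplane section misses a general line, so it is zero.
\end{proof}

The embedding of $Y_K$ is a $K$-point of $\PP\big(V\otimes H^0(\cY,L)\big)$, on which $G$ acts through $V$. By the Hilbert--Mumford criterion, a point of this space is unstable if and only if the image of the corresponding map lies in the sum of the positive weight spaces of some cocharacter. This sum is contained in a Schubert hyperplane, so our point is semistable. By semistable reduction \cite[Lemma~5.3]{Mum}, after a base change and a translation by $G(K)$, its specialization is semistable as well. We fix such a choice and obtain rational maps
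$$\Psi\colon\cY\dashrightarrow S\times\Delta,\qquad \psi\colon Y_0\dashrightarrow S .$$
Let $Z$ be the closure of the image of $\psi$. Semistability implies that
\begin{equation}\label{e.face}
Z\text{ is not contained in any proper face of }S.
\end{equation}
In particular $\psi$ is not constant. All members of $|L|$ on $Y_0$ are prime divisors by Lemma~\ref{l.Cl}, so the base locus $B\subset Y_0$ of the sections defining $\psi$ has codimension at least $2$. Outside $B$ we have $\Psi^*\cO(1)=L$.

For general $x$, the composite $\Psi\circ\sigma$ is a section of $S\times\Delta$. An element of $G(O)$ identifies the lines through it with $\cC\times\Delta$, and we get an embedding $\varphi_K\colon M_K\to\cC_K$. The following is the key step of the proof.

\begin{prop}\label{p.key}
Suppose that for general $x$, after a base change, some $G_0(K)$-translate of $\varphi_K$ extends to a morphism $\varphi'\colon\cM\to\cC\times\Delta$. Suppose also that either $\varphi_0'$ is an isomorphism, or $S$ is minuscule and $\varphi'_0$ is in general position. Then, for general $x$, the map $\varphi_K$ itself extends to a $G_0(O)$-translate of $\varphi'$.
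\end{prop}

\begin{proof}
By the Cartan decomposition, after translating both maps by elements of $G_0(O)$, we have $\varphi_K=\mu(t^{-1})\varphi'_K$ for a cocharacter $\mu$ of $G_0$. We must show that $\cC_\mu=\cC$. Since $\varphi_0'(M_0)$ lies in no Schubert hyperplane, $\pi_\mu\circ\varphi_0'$ is defined at a general point of $M_0$. It sends a general line $\ell$ through $x$ to the direction of the line $\psi(\ell)$ at $\psi(x)$. Let $F_x\ni\psi(x)$ be the face given by Lemma~\ref{l.faces}(ii).

We will describe $F_x$ in terms of $\ell$ alone. Let $f\colon\PP^1\to Y_0$ parametrize a general line $\ell$, put $g=\psi\circ f$, and let $W(\ell)$ be the image of
$$H^0\big(\PP^1,f^*T_{Y_0}(-1)\big)\longrightarrow H^0\big(\PP^1,g^*T_S(-1)\big).$$
By Lemma~\ref{l.faces}(i), there is a smallest face $F(\ell)$ which contains $\psi(\ell)$ and satisfies $W(\ell)\subset H^0\big(\PP^1,g^*T_{F(\ell)}(-1)\big)$. It depends constructibly on $\ell$. If $\ell$ passes through $x$, we identify $\cO(-1)$ with $\cO(-x)$. The map above then induces the differential of $\pi_\mu\circ\varphi'_0$ at $\ell$. Thus $F(\ell)$ is the smallest face containing $\psi(\ell)$ whose variety of lines through $\psi(x)$ is tangent to the image of this differential. In particular $F(\ell)\subset F_x$.

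Suppose that $F(\ell)\ne F_x$ for general $\ell\in M_0$, and take the linear form $s$ of Lemma~\ref{l.faces}(iii). It vanishes at $\varphi_0'(\ell)$. Its differential along $\cC$ at this point is non-zero, since $\pi_\mu$ is a submersion, and it vanishes on $d\varphi'_0(T_\ell M_0)$. This is absurd if $\varphi_0'$ is an isomorphism. If $S$ is minuscule, then $s$ is extremal and $ds$ is a weight covector, which contradicts general position. Hence $F(\ell)=F_x$.

It follows that $x\mapsto F_x$ is a rational map from $Y_0$ to a variety of faces, and that it is constant on general lines. By Lemma~\ref{l.Cl} it is constant. Then $Z\subset F_x$, so $F_x=S$ by \eqref{e.face}. This means that $\cC_\mu=\cC$.
\end{proof}

\subsection{The central fiber as a linear section}

\begin{lem}\label{l.exact}
Let $\cY^\circ=\cY\setminus(B\cup\Sing Y_0)$, and let
\begin{equation}\label{e.complex}
0\longrightarrow T_{\cY^\circ/\Delta}\xrightarrow{\ d\Psi\ }\Psi^*T_S\longrightarrow N\longrightarrow0
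\end{equation}
be a complex of vector bundles on $\cY^\circ$ which is exact on $Y_K$ and along a general line of $Y_0$. Then it is exact on $\cY^\circ$, and $\Psi$ is a finite morphism.
\end{lem}

\begin{proof}
By Lemma~\ref{l.Cl}, the locus where the complex is not exact has codimension at least $2$ in $Y_0$, hence at least $3$ in $\cY^\circ$. At a generic point of this locus we would have a free complex of length $2$, with non-zero homology of finite length, over a regular local ring of dimension at least $3$. This is excluded by the acyclicity lemma \cite{PS} and the Auslander--Buchsbaum formula. So the complex is exact, and $\psi$ is an immersion on $Y_0\cap\cY^\circ$.

A line which meets $B$ without lying in $B$ would be contracted by $\psi$, so there is no such line. Now $Y_K$ is covered by lines and has Picard number $1$. So any two of its points are joined by a chain of lines \cite[Corollary~IV.4.14]{Kol}, and the same holds for $Y_0$. Therefore $B$ is empty. Finally, $\Psi$ is finite since $L$ is ample.
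\end{proof}

\begin{thm}\label{t.induction}
Let $S$ be associated to a long root and not a projective space. Let $0\le c<\dim\cC$ and $\dim S-c\ge4$. If $c>0$, assume that $S$ is minuscule and that all linear sections of codimension $c$ of $\cC$ are in general position. If $\cC$ satisfies $\Pc(c)$, then $S$ satisfies $\Pc(c+1)$.
\end{thm}

\begin{proof}
Let $\cX$ be a family as in $\Pc(c+1)$. As $\dim\cC=r-2$, its fibers are Fano. By Bertini's theorem, $X_K$ lies in a linear section $Y_K$ of codimension $c$. Let $\cY$ be the family given by Theorem~\ref{t.extension}. The VMRT of $Y_K$ is a linear section of codimension $c$ of $\cC$, and $Y_K$ lies in no Schubert hyperplane (by Lemma~\ref{l.position}(i) if $c>0$). So Section~\ref{s.map} applies. By $\Pc(c)$ and Proposition~\ref{p.key}, the directions at $z=\psi(x)$ of the images of the lines through a general point $x$ are dense in a linear section $\cC\cap\PP(D')$, where $D'\subset D$ has codimension $c$. In particular,
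\begin{equation}\label{e.span}
D'\subset d\psi(T_xY_0)=T_zZ .
\end{equation}

Let $\Lambda$ be the closure of the linear span of $\Psi(Y_K)$. The differentials of its $c$ equations define a complex \eqref{e.complex} with $N=L^{\oplus c}$. We claim that this complex is exact along a general line $f\colon\PP^1\to Y_0$. We may assume that the line passes through $x$, and we put $g=\psi\circ f$.

Suppose first that $c=0$. By \eqref{e.span}, the bracket generating distribution $D$ is tangent to $Z$, so $Z=S$. Then $f^*T_{Y_0}\to g^*T_S$ is an injection between bundles of the same rank and degree, hence an isomorphism.

Now let $c>0$. Then $D=T_zS$, so \eqref{e.span} is an equality and $d\psi$ is injective at $x$. The cokernel $N'$ of $f^*T_{Y_0}\to g^*T_S$ has rank $c$ and degree $c$. As $\PP(D')$ is transverse to $\cC$, the positive part $\cO(2)\oplus\cO(1)^{r-2}$ of $g^*T_S$ maps onto $N'$ at $x$, and $\cO(2)$ maps to zero. Thus $\cO(1)^c$ embeds in $N'$, and comparing degrees gives $N'\simeq\cO(1)^c$. The induced map $N'\to f^*N=\cO(1)^c$ is therefore a constant matrix. Consequently the space
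$$E_x=\{\text{equations $s$ of $\Lambda_0$ such that $ds=0$ on }T_{\psi(x)}S\}$$
is constant along general lines. By Lemma~\ref{l.Cl} it does not depend on $x$.

Assume that $0\ne s\in E_x$. Then $s|_S$ has multiplicity at least $2$ along $Z$, and its leading form at the general point $z$ is a non-zero polynomial on $T_zS/T_zZ$. Every line of $S$ through $z$ lies in $\{s=0\}$, so this polynomial vanishes on the cone over $\cC$. But this cone dominates $T_zS/T_zZ=D/D'$ by transversality. So $E_x=0$, and the claim is proved.

By Lemmas~\ref{l.exact} and~\ref{l.Bezout}, $\Psi$ identifies $\cY$ with $(S\times\Delta)\cap\Lambda$. Since this proper intersection is linearly normal, the divisor $\cX\in|L|$ is cut out by one more linear form. This is $\Pc(c+1)$.
\end{proof}

\begin{prop}\label{p.IG}
Let $3\le k<n$. Let $\cX\to\Delta$ be a smooth polarized family such that $X_K$ is a hyperplane section of $\Gr_\omega(k,2n)$. Then so is $X_0$.
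\end{prop}

\begin{proof}
Let $\cY$ be given by Theorem~\ref{t.extension}, with $Y_K=\Gr_\omega(k,2n)\subset S=\Gr(k,2n)$. Every subspace of codimension $k$ has an isotropic complement, so $Y_K$ lies in no Schubert hyperplane, and Section~\ref{s.map} applies. After the translation made there, $Y_K$ is defined by a form $\omega$ with coefficients in $O$ and with $\omega_0\ne0$.

Let $x$ be general, and let $U\subset O^{2n}$ correspond to $\Psi\circ\sigma$. The variety \eqref{e.IG} dominates both factors, so it is in general position. By Propositions~\ref{p.IGvmrt} and~\ref{p.key}, $\varphi_K$ extends to an isomorphism onto $M_\pi$ for some surjection $\pi\colon O^{2n}/U\to U^*$. Up to a unit, the map induced by $\omega$ equals $t^j\pi$ for some $j\geq0$. If $j>0$ for general $x$, then $Z$ lies in the proper face $\Gr(k,\ker\omega_0)$, contrary to \eqref{e.face}. So $j=0$, that is, $U_0\cap\ker\omega_0=0$.

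The differential of $\omega$ defines a complex \eqref{e.complex} in which $N$ is the second exterior power of the dual tautological bundle. Its second map is surjective at a subspace $U'$ if and only if $\dim(U'\cap\ker\omega_0)\le1$. This holds at every point of a line through $U_0$. The image of $d\psi$ at $x$ contains the linear span of the central fiber of $M_\pi$, whose dimension is
$$\tbinom{k+1}2+k(2n-2k)=\dim Y_0 .$$
So along a general line through $x$, the bundle $T_{Y_0}$ injects into the kernel of the second map. The two bundles have the same rank and degree, so they are equal. By Lemma~\ref{l.exact}, $\Psi$ is finite, and $\dim(U'\cap\ker\omega_0)\le1$ for all but finitely many $U'\in Z$.

The $\omega_0$-isotropic subspaces which meet $\ker\omega_0$ trivially form an irreducible variety of dimension $\dim Y_0$, so $Z$ is its closure. If $\ker\omega_0\ne0$, this closure contains the sum of a plane in $\ker\omega_0$ and any isotropic $(k-2)$-dimensional subspace of a complement of $\ker\omega_0$. There are infinitely many such sums since $k\ge3$. Hence $\omega_0$ is symplectic. Then $\Psi$ is finite and birational onto a smooth family of symplectic Grassmannians, so $Y_0\simeq\Gr_\omega(k,2n)$, and $X_0\in|L|$ is a hyperplane section.
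\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The case of projective space follows from \cite{KO}, and we exclude it. We first show that our classes are stable under specialization. Let $\cX\to\Delta$ be smooth and projective, with $X_K$ a linear section. Since $\dim X_K\geq3$, the group $\Pic(X_K)$ is generated by $\cO(1)$, so the extension of $\cO(1)$ to $\cX$ is relatively ample.

If $S$ is associated to a long root, Proposition~\ref{p.P0} and Theorem~\ref{t.induction} give $\Pc(1)$. For $S=\Gr(k,N)$, the linear sections of $\cC$ of codimension at most $k/2$ dominate both factors, so they are in general position. Proposition~\ref{p.Segre} and Theorem~\ref{t.induction} then give $\Pc(c)$ for $c\le k/2+1$. In particular $\Gr(2,n)$ satisfies $\Pc(1)$ and $\Pc(2)$ for $n\ge5$. Using Lemma~\ref{l.position}(ii), we obtain $\Pc(2)$ and $\Pc(3)$ successively for $\bS_n$, $E_6/P_1$ and $E_7/P_7$.

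The varieties in (i) which cannot be associated to a long root are $F_4/P_4$ and $\Gr_\omega(k,2n)$ with $2\le k<n$. For $k\ge3$ we apply Proposition~\ref{p.IG}. The varieties $\Gr_\omega(2,2n)$ and $F_4/P_4$ are the unique smooth hyperplane sections of $\Gr(2,2n)$ and $E_6/P_1$. By Bertini's theorem, their hyperplane sections are exactly the linear sections of codimension $2$ of the latter varieties, which we have just treated.

Next we show that our classes are open. Let $X\subset S$ be a linear section of codimension $c<r$. We have $H^1(S,T_S)=0$ by Bott's theorem, and $H^{i+1}(S,T_S(-i))=0$ for $1\le i\le c$ by Akizuki--Nakano vanishing. The Koszul complex gives $H^1(X,T_S|_X)=0$, so every small deformation of $X$ embeds in $S$. Since $h^0(\cO(1))$ is constant, it lies in a nearby linear section of codimension $c$, and hence equals it.

Finally, a smooth projective family is locally pulled back from the open subset of a Hilbert scheme which parametrizes smooth subvarieties. There, the locus of varieties in our class is constructible, open and stable under specialization. It is therefore a union of connected components.
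\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.BFM}]
All varieties in the list are covered by Theorem~\ref{t.main}. The linear sections of a given codimension form a connected family, so we only need to decide when they are all isomorphic. This fails for $\bS_5$ with $c=2,3$ by \cite[Section~4]{BFM}. It holds for projective spaces and quadrics, and for $\Gr(2,5)$ with $c=3$ by \cite{Fuj}. It holds for $\bS_5$ with $c=1$, as there are only two orbits of hyperplanes. For $\Gr(2,2m+1)$ with $c\le2$, smoothness forces all non-zero skew forms among the equations to have rank $2m$. Such forms, and by Kronecker's normal form such pencils, make up a single orbit.

In the remaining cases $c\le2$, and $G$ has an open orbit in $\Gr(c,V^*)$ with reductive stabilizer (see \cite[Section~3]{BFM} and \cite{SK}). This orbit is affine, so its complement is a divisor. The divisor is irreducible, since two invariant prime divisors would give a non-constant invariant rational function. On the other hand, the dual variety of $S$ is a hypersurface in these cases \cite{KM}. Its points (if $c=1$) or its tangent lines (if $c=2$) form an invariant divisor of singular sections. The two divisors must coincide, so all smooth sections belong to the open orbit.
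\end{proof}

\end{document}
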